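\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{questions}[theorem]{Questions}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\MaMu}{\mathcal{M}}
\newcommand{\br}{\underline{R}}
\newcommand{\cls}[1]{\textup{\textsf{#1}}}
\newcommand{\CeP}{\cls{C}_{=}\cls{P}}
\newcommand{\coCeP}{\cls{coC}_{=}\cls{P}}
\DeclareMathOperator{\sgn}{sgn}
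\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\per}{per}

\title{Obstruction Designs Are Universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Obstruction designs are the combinatorial objects by which B\"urgisser and
Ikenmeyer encode highest weight vectors in geometric complexity theory (GCT).
We prove that every true lower bound on the border rank of matrix
multiplication is witnessed by a single design. Moreover, there is such a
design of polynomial size if and only if the bound is witnessed by an explicit
polynomial, in the constant-free sense of Valiant. The analogous statement
holds for the padded permanent and the determinant. We also show that it is
$\CeP$-complete to decide whether the polynomial of a design is zero, already
for $3\times3\times3$ tensors, and that evaluating it is $\#\cls{P}$-hard.
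This answers two questions of B\"urgisser and Ikenmeyer. The proofs rest on one
construction, which realizes any explicit function as a signed count of edge
colorings of a bipartite multigraph.
\end{abstract}

\section{Introduction}

A lower bound on the border rank of a tensor $h$ amounts to a polynomial that
vanishes on all tensors of small rank, but not on the orbit of~$h$.
B\"urgisser and Ikenmeyer~\cite{BI13} asked whether such polynomials have short
encodings, and whether there are short proofs that an encoded polynomial does
its job. As an encoding they proposed \emph{obstruction designs}, which are
finite sets $\Hy$ with three set partitions. Each design defines a highest
weight vector $f_\Hy$, and these span all highest weight vectors.

The spanning property says nothing about single designs, since an ideal need
not contain any member of a given spanning set. The criterion in~\cite{BI13}
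for $f_\Hy$ to vanish on tensors of rank $r$ is that $\Hy$ has no proper
coloring with $r$ colors. It gives the bound
$\br(\MaMu_m)\ge\frac32m^2-2$ for $m\times m$ matrix multiplication, and it
cannot give more than $3n-2$ for any $n\times n\times n$ tensor. Beyond that
point, $f_\Hy$ can only vanish through cancellation.

We show that this cancellation can be programmed. Any explicit equation can be
compiled into one design of polynomially related size
(Theorem~\ref{th:univ}). Hence single designs prove every true lower bound on
$\br(\MaMu_m)$, and designs of polynomial size already reach
$(2-o(1))m^2$. For forms, each explicit highest weight vector becomes a single
tableau after multiplication with some principal minors
(Theorem~\ref{th:forms}).

The same construction answers the question on short proofs in the negative,
unless the polynomial hierarchy collapses. Deciding whether $f_\Hy=0$ is
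$\CeP$-complete if the blocks of $\Hy$ have at most three points, while it is
easy if they have at most two (Theorem~\ref{th:compl} and
Proposition~\ref{pro:two}). This settles the first two of the three questions
that close \cite[\S4.5]{BI13}.

The closest earlier results are the following. Van den Berg et
al.~\cite{BDGIL25} convert the algebraic natural proofs of~\cite{FSV18,GKSS17}
into highest weight vectors, at quasipolynomial cost in circuit size. Their
output is a circuit and not a member of a combinatorial spanning set.
Bl\"aser, D\"orfler and Ikenmeyer~\cite{BDI21} prove that it is hard to
evaluate the highest weight vector of a tableau at a given form. Ikenmeyer, Pak
and Panova~\cite{IPP24} used $\CeP$-hardness to exclude short proofs for the
nonvanishing of characters of symmetric groups. Signed edge colorings as
contractions of alternating tensors go back to Penrose~\cite{Pen71}, and
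gadgets that work by cancellation to Valiant~\cite{Val79}.

We stress that this paper determines the power of a method and proves no new
lower bound on border rank. For stronger numerical bounds than the one in
Corollary~\ref{cor:koszul}, see Landsberg and Micha{\l}ek~\cite{LM18} and, for
other tensors, Lovitz~\cite{Lov26}.

\section{Orbit Closures and Designs}

\subsection{Border Rank}

Let $V:=\C^n\otimes\C^n\otimes\C^n$, with coordinates $w_{ijk}$ and the usual
action of $G:=\GL_n^3$. We write $[n]:=\{1,\dots,n\}$. The closure of the set
of tensors of rank at most $r$ is denoted by $\sigma_r$, and the border rank
$\br(w)$ is the least $r$ with $w\in\sigma_r$. A closed $G$-stable set
$Z\subseteq V$ is also stable under triples of singular matrices. If a
polynomial vanishes on $Z$, then so do its weight components with respect to
the diagonal matrices.

Two slices of a tensor $w$ will play a special role:
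\[
 M(w):=(w_{ij1})_{i,j},\qquad M'(w):=(w_{i1k})_{i,k}.
\]
Let $\Delta_j(w)$ be the leading principal $j\times j$ minor of $M(w)$. We call
$h\in V$ \emph{binding} if neither $\det M$ nor $\det M'$ vanishes identically
on the orbit $Gh$. The matrix multiplication tensor $\MaMu_m$, for which
$n=m^2$, is binding, because multiplication with the identity matrix is
invertible.

\subsection{Obstruction Designs}

Let $E$ be a set partition of a finite ordered set $S$, and let
$x\colon S\to[n]$. If $x$ maps every block $e\in E$ bijectively onto $[|e|]$,
then $\sgn_E(x)$ denotes the product of the signs of these bijections.
Otherwise we put $\sgn_E(x):=0$.

An \emph{obstruction design} $\Hy$, or \emph{design} for short, is a finite
ordered set $S$ with three set partitions $E^{(1)},E^{(2)},E^{(3)}$ such that no
two points share a block in all three of them. The blocks are called
\emph{slices}. The \emph{size} of $\Hy$ is $|S|$, and its \emph{height} is the
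largest cardinality of a slice. If the height is at most~$n$, we define
\begin{equation}\label{eq:fH}
 f_\Hy(w):=\sum_{x,y,z\colon S\to[n]}
 \sgn_{E^{(1)}}(x)\sgn_{E^{(2)}}(y)\sgn_{E^{(3)}}(z)
 \prod_{s\in S}w_{x(s)y(s)z(s)} .
\end{equation}
This is the polynomial of \cite[\S4.2]{BI13}, written in coordinates.
Reordering $S$ changes it at most by a sign. It only involves coordinates with
indices up to the height, so enlarging $n$ has no effect. A disjoint union of
designs gives the product of their polynomials, up to sign.

The polynomial $f_\Hy$ is a weight vector. It is invariant under triples of
lower unitriangular matrices, since such a matrix preserves the determinant of
the first $j$ coordinates of $j$ vectors. Thus it is a highest weight vector
(HWV). The $LDU$ decomposition gives the following normal form.

\begin{lemma}\label{le:normal}
If $\Delta_1(w)\cdots\Delta_n(w)\ne0$, then there are lower unitriangular
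matrices $u_1,u_2$ such that $\bar w:=(u_1,u_2,1)w$ has an invertible diagonal
slice $M(\bar w)$. We have $M'(\bar w)=u_1M'(w)$ and $f_\Hy(\bar w)=f_\Hy(w)$
for all designs~$\Hy$.
\end{lemma}

We say that $\Hy$ is an \emph{obstruction against $h\in Z$} if $f_\Hy$ vanishes
on $Z$ but not on $Gh$.

\subsection{Forms and Tableaux}

In the polynomial scenario, $V:=\Sym^k\C^n$ with $k\ge2$ and $G:=\GL_n$. We view
$p\in V$ as a symmetric array $(p_{i_1\dots i_k})$. By a \emph{tableau} of size
$|S|$ we mean a set partition $E$ of $S\times[k]$ into blocks of at most $n$
elements. The blocks are the columns of the tableau. Its polynomial
\[
 f_E(p):=\sum_{x\colon S\times[k]\to[n]}\sgn_E(x)\prod_{s\in S}p_{x(s,1)\dots x(s,k)}
\]
is a HWV, cf.~\cite{BDI21}. Here we put $M(p):=(p_{ij1\dots1})_{i,j}$, which is
a multiple of the Hessian matrix of $p$ at the first basis vector, and we
define $\Delta_j(p)$ as before. A lower unitriangular $u$ transforms $M(p)$
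into $uM(p)u^T$. So if no $\Delta_j(p)$ is zero, then $M(p)$ can be made
diagonal without changing the value of any HWV.

\section{Explicit Polynomials}

\begin{definition}
An integer valued function $\Phi$ is \emph{$s$-explicit} if
\[
 \Phi(x)=\sum_{e\in\{0,1\}^s}\varphi(x,e),
\]
where $\varphi$ takes values in $\{-1,0,1\}$ and is computed by a Boolean
circuit of size at most~$s$. A homogeneous polynomial $F$ of degree $d\le s$ on
$\C^n\otimes\C^n\otimes\C^n$ is \emph{$s$-explicit} if, for an $s$-explicit
function $\Phi$,
\begin{equation}\label{eq:F}
 F(w)=\sum_{x,y,z\in[n]^d}\Phi(x,y,z)\prod_{l=1}^d w_{x_ly_lz_l}.
\end{equation}
Explicit polynomials on $\Sym^k\C^n$ are defined in the same way.
\end{definition}

This is a constant-free version of Valiant's notion of definability. Products of
explicit functions and sums over polynomially many bits are again explicit,
with a polynomial increase of~$s$. Every homogeneous polynomial with integer
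coefficients is $s$-explicit for some~$s$. By the Leibniz formula, the
determinant of an $N\times N$ matrix with entries $0$ and $\pm w_{ijk}$ is
$(nN)^{O(1)}$-explicit.

The uniform counterpart of explicit functions is the class $\cls{GapP}$ of
differences of $\#\cls{P}$ functions. The class $\CeP$ consists of the zero sets
of $\cls{GapP}$ functions, see~\cite{FFK94}. Toda's
theorem~\cite{Tod91} states that $\cls{PH}\subseteq\cls{P}^{\#\cls{P}}$. The
value of a $\#\cls{P}$ function can be guessed and then checked with one $\CeP$
query, so $\cls{PH}\subseteq\cls{NP}^{\CeP}$. Hence the polynomial hierarchy
collapses if it contains a problem that is hard for $\CeP$ or for $\coCeP$.

\section{Main Results}

\subsection{Universality of Designs}

\begin{theorem}\label{th:univ}
Let $n\ge3$, let $Z\subseteq\C^n\otimes\C^n\otimes\C^n$ be closed and
$G$-stable, and let $h$ be binding. Suppose that some $s$-explicit polynomial
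vanishes on $Z$ but not on $Gh$. Then there is an obstruction design against
$h\in Z$ of height at most $n$ and size $(ns)^{O(1)}$.
\end{theorem}

The proof is given in Section~\ref{se:proofs}. The converse is clear
from~\eqref{eq:fH}: the polynomial of a design of size $d$ is
$(nd)^{O(1)}$-explicit. So, up to a polynomial, the size of the smallest
obstruction design equals the complexity of the simplest separating polynomial.

The variety $\sigma_r$ is the closure of the image of a polynomial map with
integer coefficients. Its ideal is therefore generated by homogeneous integer
polynomials, and we obtain:

\begin{corollary}\label{cor:complete}
Let $m\ge2$. Then $\br(\MaMu_m)>r$ if and only if some obstruction design is an
obstruction against $\MaMu_m\in\sigma_r$. The same holds for every binding
tensor with $n\ge3$.
\end{corollary}

\begin{corollary}\label{cor:koszul}
There are obstruction designs of size $m^{O(1)}$ which prove
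$\br(\MaMu_m)\ge2m^2-O(m^2/\log m)$.
\end{corollary}

\begin{proof}
We use the Koszul flattening of Landsberg and Ottaviani~\cite{LO15}. For a
tensor of format $(2q-1)\times ql\times ql$, it is a square matrix of size
$N=ql\binom{2q-1}{q-1}$ whose entries are $0$ or $\pm w_{ijk}$. It has rank
$\binom{2q-2}{q-1}$ on tensors of rank one, so its determinant vanishes on
$\sigma_r$ for $r<(2q-1)l$. In the proof of \cite[Thm.~1.1]{LO15} it is shown to
be invertible on a restriction of the tensor that multiplies $q\times q$ by
$q\times l$ matrices.

For $l=m\lfloor m/q\rfloor$ this tensor is a restriction of $\MaMu_m$: let the
first factor be block diagonal with one repeated $q\times q$ block. Now take
$q=\lfloor\log_2m\rfloor$. Then $N\le m^4$ and
$(2q-1)l\ge(2-1/q)m(m-q)$, and Theorem~\ref{th:univ} applies.
\end{proof}

\subsection{Complexity of Designs}

\begin{theorem}\label{th:compl}
\begin{enumerate}
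\item Deciding whether $f_\Hy=0$ for a given design $\Hy$ is $\CeP$-complete
under polynomial time many-one reductions, even for designs of height~$3$. For
each fixed $r\ge3$, the same is true of deciding whether $f_\Hy$ vanishes
on~$\sigma_r$.
\item The evaluation $(\Hy,w)\mapsto f_\Hy(w)$ at integer tensors is in
$\cls{GapP}$. It is $\#\cls{P}$-hard under Turing reductions, even for designs of
height~$3$ and one fixed tensor~$w$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:flip}
Fix $m\ge2$ and $r<\br(\MaMu_m)$. It is $\coCeP$-hard to decide whether a given
design is an obstruction against $\MaMu_m\in\sigma_r$. In particular, unless the
polynomial hierarchy collapses, no efficiently checkable proof system has
polynomial size proofs for all such obstructions.
\end{corollary}

Both statements are proved in Section~\ref{se:hard}. The number $3$ in
Theorem~\ref{th:compl}(1) is best possible.

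\begin{proposition}\label{pro:two}
Let $\Hy$ have height at most $2$, and consider the multigraph on $S$ whose edges
are the slices with two points. Then $f_\Hy=0$ if and only if some connected
component is not bipartite, or has two sides of equal size and an odd number of
edges.
\end{proposition}

\begin{proof}
We may assume that the multigraph is connected and $n=2$. The tensors
$w=a_1\otimes b_1\otimes c_1+a_2\otimes b_2\otimes c_2$ are dense. Expanding
$f_\Hy(w)$ gives one product of determinants for each map $S\to\{1,2\}$, and this
product is zero unless the map is a proper coloring. So $f_\Hy=0$ if there is no
bipartition.

Otherwise there are exactly two terms. Let $S_1,S_2$ be the sides, and let $p_t$
be the number of slices with two points in $E^{(t)}$. Then $E^{(t)}$ has
$|S_i|-p_t$ singletons in $S_i$. With $\alpha_i,\beta_i,\gamma_i$ denoting the
first coordinates of $a_i,b_i,c_i$, one term equals
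\[
 \pm\det(a_1,a_2)^{p_1}\det(b_1,b_2)^{p_2}\det(c_1,c_2)^{p_3}
 \prod_{i=1}^2\alpha_i^{|S_i|-p_1}\beta_i^{|S_i|-p_2}\gamma_i^{|S_i|-p_3}.
\]
The other arises by exchanging the indices $1$ and $2$ of the vectors. The terms
cancel exactly if $|S_1|=|S_2|$ and $p_1+p_2+p_3$ is odd.
\end{proof}

\subsection{Determinantal Complexity}

\begin{theorem}\label{th:forms}
Let $n\ge3$ and $k\ge2$.
\begin{enumerate}
\item For every $s$-explicit HWV $F$ on $\Sym^k\C^n$ there are a tableau $E$ of
size $(kns)^{O(1)}$, an integer $\gamma\neq0$ and exponents $a_j\ge0$ such that
$f_E=\gamma\,\Delta_1^{a_1}\cdots\Delta_n^{a_n}F$.
\item Let $Z\subseteq\Sym^k\C^n$ be closed and $G$-stable, and let $h$ be a form
with nonzero Hessian determinant. If some $s$-explicit polynomial vanishes on $Z$
but not on $Gh$, then so does $f_E$ for a tableau $E$ of size $(kns)^{O(1)}$.
\end{enumerate}
\end{theorem}

\begin{example}
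Let $k>m\ge3$ and $n=m^2+1$, and let $h=z^{k-m}\per_m$. The Hessian determinant
of $\per_m$ is nonzero~\cite{MR04}. Taking a Schur complement and using Euler's
identity, one finds that the Hessian determinant of $h$ is the product of that of
$\per_m$ with $\per_m$, a power of $z$, and the constant
$-(k-m)(k-1)/(m-1)$. So it is nonzero as well.

Let $Z$ consist of the forms in these $n$ variables that lie in the orbit closure
of $\det_k$. This is the closure of the set of determinants of $k\times k$
matrices of linear forms in $n$ variables. Thus, whenever the padded permanent
lies outside the orbit closure of the determinant, a single tableau proves it.
\end{example}

\subsection{Comments and Open Questions}

\begin{remark}
Every tensor can be made binding by adding generic multiples of the tensors
$\sum_ie_i\otimes e_i\otimes e_1$ and $\sum_ie_i\otimes e_1\otimes e_i$. This
changes the border rank by at most $2n$.
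\end{remark}

\begin{remark}
In the hard instances of Theorem~\ref{th:compl}, the partition $E^{(3)}$ consists
of singletons, so the space of HWVs of that weight has dimension at most one.
Hence, whichever basis of HWVs one chooses, it is $\CeP$-hard to decide whether a
coordinate of $f_\Hy$ in this basis is zero. The third question
in~\cite[\S4.5]{BI13}, which asks for an explicit basis, is not answered here.
\end{remark}

\begin{questions}
\begin{enumerate}
\item For which $r$ does $\sigma_r$ have a nonzero $n^{O(1)}$-explicit equation?
By Theorem~\ref{th:univ}, this is the same as asking for a nonzero $f_\Hy$ of
degree $n^{O(1)}$ that vanishes on $\sigma_r$.
\item Does Theorem~\ref{th:univ} hold for tensors that are not binding?
\item Does the vanishing problem stay $\CeP$-complete if all slices have the same
cardinality?
\end{enumerate}
\end{questions}

\section{Networks}\label{se:net}

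Fix $n\ge3$. We call the elements of $[n]$ \emph{colors}.

A \emph{network} is a bipartite multigraph with \emph{left} and \emph{right}
vertices, which may also have \emph{dangling} edges with only one endpoint. Each
vertex $v$ carries an ordering of its edges and a \emph{list}
$L_v\subseteq[n]$ with $|L_v|=\deg v$. The network is \emph{standard} if
$L_v=[\deg v]$ for all $v$. A \emph{coloring} $\kappa$ assigns a color to each
edge such that the edges at each vertex $v$ are mapped bijectively onto $L_v$.
Its sign $\sgn(\kappa)$ is the product of the signs of these bijections.

For a tuple $x$ of colors of the dangling edges, the \emph{signature}
$\sig_\Net(x)$ is the sum of $\sgn(\kappa)$ over all colorings of $\Net$ that
extend $x$. Joining dangling edges corresponds to contracting signatures. So if a
part of a network is replaced by one whose signature is $\gamma$ times as large,
then the whole signature is multiplied by $\gamma$.

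The \emph{content} of a tuple of colors records how often each color occurs in
it. The goal of this section is the following result.

\begin{theorem}\label{th:real}
Let $\Phi\colon[n]^p\times[n]^q\to\Z$ be $s$-explicit. Suppose that $\Phi(x,y)=0$
unless $x$ has content $\alpha$ and $y$ has content $\beta$. Then there is a
standard network $\Net$, with $p$ dangling edges at left vertices and $q$ at right
vertices, such that $\sig_\Net=\gamma\Phi$ for an integer $\gamma\ne0$. Given
$\alpha$, $\beta$ and the circuit for $\Phi$, both $\Net$ and $\gamma$ can be
computed in time polynomial in $n,p,q,s$.
\end{theorem}

All constructions below run in polynomial time and keep each dangling edge on its
side.

\subsection{Removing the Lists}

\begin{claim}\label{cl:lists}
Every network can be turned into a standard one, at the cost of multiplying its
signature by a nonzero integer.
\end{claim}

\begin{proof}
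A \emph{pin} of color $c$ is a vertex with list $\{c\}$. For $c>1$, we can replace
it by a vertex with list $[c]$ that is joined by $c-1$ parallel edges to a new
vertex with list $[c-1]$ on the opposite side. Order the parallel edges in the
same way at both ends, and put the remaining edge last. The parallel edges take
the colors in $[c-1]$ in any order, the two signs agree, and the remaining edge
gets color $c$. So the signature is multiplied by $(c-1)!$.

An arbitrary vertex $v$ is given the list $[n]$ and is joined to one new pin for
each color outside $L_v$. If the new edges come last at $v$, this changes the
signature by a constant sign. We then replace the new pins as above.
\end{proof}

\subsection{Constraints on Edges}

It is convenient to allow three further features. A \emph{decorated network} may
contain
\begin{itemize}
\item non-dangling edges whose color is \emph{restricted} to a given set of two
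colors;
\item \emph{loops}, that is, edges without endpoints, each restricted to a set of
two colors;
\item \emph{conflicts}, which require two restricted edges or loops to have
different colors. The two sets involved must have exactly one color in common.
\end{itemize}
Colorings have to respect these conditions. Their signs, and the signature, are
defined as before.

\begin{claim}\label{cl:deco}
Every decorated network can be turned into a network with the same signature.
\end{claim}

\begin{proof}
Think of each edge as directed from its left to its right end. For $|L|=2$, let
$P_L$ consist of a right and a left vertex with list $L$, joined by one edge that
comes last at both. It has an incoming edge at the right vertex and an outgoing
edge at the left vertex. Its signature is $1$ if these have the same color and
this color lies in $L$, and it is $0$ otherwise. Inserting $P_L$ into an edge
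therefore restricts the edge to $L$.

Now let $|L|=|L'|=2$ and $|L\cap L'|=1$. Let $Q$ consist of a right and a left
vertex with list $L\cup L'$, again joined by one edge that comes last at both. It
has two incoming edges with colors $(i,j)$ and two outgoing edges with colors
$(i',j')$. For distinct $i,j\in L\cup L'$, its signature is $1$ if
$(i',j')=(i,j)$ and $-1$ if $(i',j')=(j,i)$. In all other cases it is $0$. If
$i,i'\in L$ and $j,j'\in L'$, then the value $-1$ cannot occur, as it would put
two distinct colors into $L\cap L'$. Thus $Q$ passes both colors on unchanged and
enforces $i\ne j$.

We insert a copy of $Q$ for each conflict. This cuts the restricted edges and
loops into segments, and we insert the appropriate $P_L$ into every segment. An
uncut edge or loop counts as one segment.
\end{proof}

\subsection{Signed Implications}

A \emph{signed system} consists of Boolean variables, some of which are marked as
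\emph{signed}, and of \emph{implications} $u\le v$ between distinct variables. An
assignment has weight $0$ if it violates an implication. Otherwise its weight is
$(-1)^t$, where $t$ counts the signed variables with value $1$.

\begin{claim}\label{cl:signed}
Let $\psi(b_1,\dots,b_N)$ be an $s$-explicit function of $N$ bits. There is a
signed system of size $(Ns)^{O(1)}$, containing $b_1,\dots,b_N$ as unsigned
variables, such that summing the weight over all other variables gives
$\pm\psi(b_1,\dots,b_N)$, with a sign that does not depend on $b$.
\end{claim}

\begin{proof}
A new signed variable $t$ with the implications $t\le u_1,\dots,t\le u_j$
contributes the factor $1-u_1\cdots u_j$ after summation over $t$. This imposes
the condition that not all $u_i$ are $1$. A new signed variable $t$ with $u\le t$
and $v\le t$ contributes
\[
 (1-u)(1-v)-1=-(u\vee v).
\]
Using both, we can attach to any variable $u$ a new variable $\bar u$ that is
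forced to equal $1-u$, at the cost of a factor $-1$. After that, the first
construction imposes arbitrary clauses.

Write $\psi(b)=\sum_e\varphi(b,e)$. We may assume that the circuit for $\varphi$
has one output gate saying whether $\varphi\ne0$ and another saying whether
$\varphi=-1$. Introduce variables for the bits of $e$ and for the gates. Impose
clauses that force each gate to have its correct value and the first output to be
$1$. Finally, mark the second output as signed.
\end{proof}

Next we represent signed systems by decorated networks.

\paragraph{Variables.}
A variable $u$ is represented by loops $u_1,\dots,u_{n-1}$ and
$u'_1,\dots,u'_{n-2}$. We restrict $u_j$ to $\{j,j+1\}$ and $u'_j$ to $\{j,j+2\}$,
and we put $u_j,u_{j+1},u'_j$ pairwise in conflict. Then $(u_j,u_{j+1},u'_j)$ is
colored either $(j,j+1,j+2)$ or $(j+1,j+2,j)$. So there are exactly two
colorings, one for each value $u\in\{0,1\}$, and $u_j$ has color $j+u$ for all $j$.
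Any one of the loops $u_j$ may be replaced by an edge of the network that is
restricted to $\{j,j+1\}$. The variable then records the color of that edge.

\paragraph{Implications.}
A conflict between $u_1$ and $v_2$ forbids exactly that both have color $2$, which
means $u=1$ and $v=0$. Hence it imposes $u\le v$.

\paragraph{Signs.}
Take two left vertices with list $\{1,2,3\}$ and three right vertices with lists
$\{1,2\}$, $\{2,3\}$, $\{1,3\}$. Join each left vertex to the three right vertices,
in this order. This network has two colorings: one left vertex sees $(1,2,3)$ and
the other sees $(2,3,1)$, or vice versa. Both permutations are even. In passing
from one coloring to the other, each of the three right vertices changes its sign,
so the two colorings have opposite signs. For a signed variable $u$ we add a copy
of this network, and we let one of its edges at the vertex with list $\{1,2\}$
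take the place of $u_1$. This contributes the factor $(-1)^u$, up to a constant
sign.

\subsection{Reweighting the Colorings}

\begin{claim}\label{cl:weight}
Let $\Net$ be a network, and let $\psi$ be an $s$-explicit function of the colors
of all its edges. There is a decorated network with the same dangling edges whose
signature is
\[
 x\longmapsto\pm\sum_{\kappa\text{ extends }x}\sgn(\kappa)\,\psi(\kappa),
\]
where $\kappa$ runs over the colorings of $\Net$.
\end{claim}

\begin{proof}
Into each edge $e$, dangling or not, we insert a right and a left vertex with list
$[n]$. They are joined by edges $e_1,\dots,e_{n-1}$, where $e_j$ is restricted to
$\{j,j+1\}$. At both new vertices, the remaining piece of $e$ comes first,
followed by $e_1,\dots,e_{n-1}$.

Suppose that one piece of $e$ has color $i$. Then $e_1,\dots,e_{n-1}$ must use all
other colors. The only way to do so is that $e_j$ has color $j$ for $j<i$ and
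color $j+1$ for $j\ge i$. Hence the other piece of $e$ also has color $i$, and the
two new vertices have the same sign. So the colorings of $\Net$ and their signs
are preserved.

Attach to each $e_j$ a Boolean variable $b_{e,j}$ that records its color. The
color of $e$ is one more than the number of $j$ with $b_{e,j}=0$, so $\psi$ is an
explicit function of these bits. We finish by adding the signed system from
Claim~\ref{cl:signed}, represented as above.
\end{proof}

\subsection{Sorting}

It remains to find a network that admits all the boundary colorings we need.

\begin{claim}\label{cl:sort}
For every content $\beta$ of $q$-tuples there is a network with $q$ dangling
edges, all at right vertices, such that each $y\in[n]^q$ of content $\beta$ extends
to a coloring that can be computed from $y$ in polynomial time. The same holds
with left vertices in place of right ones.
\end{claim}

\begin{proof}
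A \emph{comparator} has right vertices $R_1,R_2$ and left vertices $L_1,L_2$, all
with list $[n]$. For $t=1,2$, the vertex $R_t$ has an incoming edge, $L_t$ has an
outgoing edge, and the two are joined by $n-2$ parallel edges. In addition there
are single edges $R_1L_2$ and $R_2L_1$.

Let the incoming colors be $(i,j)$. If $i\le j$, give both single edges the least
color outside $\{i,j\}$, which exists since $n\ge3$, and give the outgoing edges
the colors $(i,j)$. If $i>j$, give $R_1L_2$ the color $j$, give $R_2L_1$ the color
$i$, and give the outgoing edges the colors $(j,i)$. In both cases the same two
distinct colors have been used at $R_t$ and at $L_t$. The parallel edges take the
other $n-2$ colors in increasing order.

Connect $\binom q2$ comparators as in bubble sort. Let the final outgoing edges
end in right pins whose colors form the sorted tuple of content $\beta$. For the
second assertion, exchange left and right.
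\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:real}]
Take the disjoint union of the left network for $\alpha$ and the right network for
$\beta$ from Claim~\ref{cl:sort}. For $x,y$ of these contents, let $\kappa(x,y)$ be
the coloring given by that claim. Put $\psi(\kappa):=\sgn(\kappa)\Phi(x,y)$ if
$\kappa=\kappa(x,y)$ for such a pair, and $\psi(\kappa):=0$ otherwise. Since
$(x,y)$ can be read off from $\kappa$, this function is explicit.
Claim~\ref{cl:weight} yields a decorated network with signature $\pm\Phi$. Now
apply Claims~\ref{cl:deco} and~\ref{cl:lists}.
\end{proof}

\section{From Networks to Obstructions}\label{se:proofs}

\subsection{The Design of a Network}

Let $\Net$ be a standard network with $d$ dangling edges $X_1,\dots,X_d$ at left
vertices and $2d$ dangling edges $Y_1,\dots,Y_d,Z_1,\dots,Z_d$ at right vertices.
We define a design $\Hy(\Net)$ of height at most $n$. Its points are the
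non-dangling edges of $\Net$ together with new points $s_{l,0},\dots,s_{l,n}$ for
each $l\in[d]$. The point $s_{l,0}$ stands for both $X_l$ and $Y_l$, and $s_{l,n}$
stands for $Z_l$.
\begin{itemize}
\item $E^{(1)}$ consists of the set of edges at each left vertex, and of the sets
$\{s_{l,1},\dots,s_{l,n}\}$.
\item $E^{(2)}$ consists of the set of edges at each right vertex, and of the
singletons $\{s_{l,t}\}$ for $0<t<n$.
\item $E^{(3)}$ consists of the sets $\{s_{l,0},\dots,s_{l,n-1}\}$, and of
singletons for all other points.
\end{itemize}
If two points share a slice of $E^{(3)}$, then one of them is a singleton in
$E^{(2)}$. So $\Hy(\Net)$ is indeed a design.

For a tensor $w$ we define $w'$ by
\begin{equation}\label{eq:wprime}
 w'_{ijk}:=\sum_{c=1}^n w_{ijc}\,\bigl(\adj(M'(w))\,M(w)\bigr)_{ck},
\end{equation}
where $\adj$ denotes the adjugate. Thus $w'$ arises from $w$ by a linear map on the
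third factor. This map is invertible if $M(w)$ and $M'(w)$ are.

\begin{lemma}\label{le:eval}
Suppose that $\sig_\Net=\gamma\Phi$, where $\Phi(x,y,z)=0$ unless $x$ has content
$\alpha$. Let $F$ be given by~\eqref{eq:F}, and let $\nu_j$ be the number of left
vertices of degree at least $j$. If $M(w)$ is diagonal with nonzero entries
$D_1,\dots,D_n$, then
\[
 f_{\Hy(\Net)}(w)=\pm\gamma\,((n-1)!)^d\,\prod_{j=1}^nD_j^{\,\nu_j-\alpha_j}\cdot F(w'),
\]
with a sign that does not depend on $w$.
\end{lemma}

\begin{proof}
We evaluate~\eqref{eq:fH}. Using in each slice the ordering given by $\Net$ only
changes the global sign. A point that is a singleton in one of the partitions has
index $1$ in that direction.

Fix the indices $i,j,k$ that belong to $X_l,Y_l,Z_l$, and sum over the other
indices of the points $s_{l,0},\dots,s_{l,n}$. Let $c$ be the third index of
$s_{l,0}$ and let $a$ be the first index of $s_{l,n}$. These two points contribute
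$w_{ijc}$ and $M(w)_{ak}$. The points $s_{l,1},\dots,s_{l,n-1}$ contribute entries
of $M'(w)$. Their rows run through $[n]\setminus\{a\}$ and their columns through
$[n]\setminus\{c\}$, in all orders and with the corresponding signs. This gives
$(n-1)!$ times the cofactor $\adj(M'(w))_{ca}$, up to a sign that only depends
on~$n$. Summing over $a$ and $c$, we obtain $\pm(n-1)!\,w'_{ijk}$.

A non-dangling edge contributes an entry of $M(w)$. Since this matrix is diagonal,
the indices at the two ends of the edge agree. So the remaining sum runs over the
colorings $\kappa$ of $\Net$. Such a coloring contributes $\sgn(\kappa)$, the
factors $w'_{x_ly_lz_l}$ for its boundary colors $(x,y,z)$, and a factor $D_j$ for
each non-dangling edge of color $j$.

Every left vertex of degree at least $j$ has exactly one edge of color $j$. So the
exponent of $D_j$ is $\nu_j$ minus the number of occurrences of $j$ in $x$, and it
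only depends on $x$. Collecting the colorings with the same boundary colors gives
the signature, and the assertion follows.
\end{proof}

For $d=0$ the signature is a number. By Lemma~\ref{le:normal} and continuity, we
then have on all of $V$
\begin{equation}\label{eq:closed}
 f_{\Hy(\Net)}=\pm\sig_\Net\cdot\prod_{v\text{ left}}\Delta_{\deg v}.
\end{equation}
For instance, two vertices joined by $j$ parallel edges give a design $\Hy_j$ with
$f_{\Hy_j}=j!\,\Delta_j$.

\subsection{Proof of Theorem~\ref{th:univ}}

Let $F_0$ be $s$-explicit of degree $d$, and suppose that it vanishes on $Z$ but
not on $Gh$.

Since $h$ is binding, none of $\Delta_1,\dots,\Delta_n,\det M'$ vanishes identically
on $Gh$. The orbit is irreducible, so it contains a point where all of them are
nonzero. By Lemma~\ref{le:normal} there is $w_0\in Gh$ such that $M(w_0)$ is
diagonal and invertible and $M'(w_0)$ is invertible. Then $w_0'$ lies in $Gh$ as
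well.

The polynomial $g\mapsto F_0(gw_0')$ on triples of $n\times n$ matrices is
therefore nonzero, and it has degree at most $d$ in each variable. So it is nonzero
at some triple $g$ with entries in $\{0,\dots,d\}$. The polynomial
$F_1(w):=F_0(gw)$ vanishes on $Z$ and not at $w_0'$. Its coefficient function is a
sum, over $3d$ indices, of that of $F_0$ times $3d$ entries of $g$. Each entry is a
count of at most $d$ objects. Hence $F_1$ is $(ns)^{O(1)}$-explicit.

Some weight component $F$ of $F_1$ is nonzero at $w_0'$, and $F$ also vanishes on
$Z$. We obtain a coefficient function $\Phi$ for $F$ by setting that of $F_1$ to
zero unless $x$, $y$ and $z$ have the prescribed contents. So $\Phi$ is explicit,
and Theorem~\ref{th:real} applies with $p=d$ and $q=2d$. Let $\Net$ be the resulting
network, and let $\Hy$ be the disjoint union of $\Hy(\Net)$ and $\Hy_1,\dots,\Hy_n$.
Its size is $(ns)^{O(1)}$.

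Lemma~\ref{le:eval} shows that $f_\Hy(w_0)\ne0$. Now let $w\in Z$. If some
$\Delta_j(w)$ is zero, then $f_\Hy(w)=0$ because of the factor $f_{\Hy_j}$.
Otherwise Lemma~\ref{le:normal} allows us to assume that $M(w)$ is diagonal and
invertible. The tensor $w'$ lies in $Z$, so $F(w')=0$, and Lemma~\ref{le:eval} gives
$f_\Hy(w)=0$. \qed

\subsection{Proof of Theorem~\ref{th:forms}}

Let $F$ be an $s$-explicit weight vector of degree $d$. We may assume that its
coefficient function is supported on tuples in $[n]^{kd}$ of one content, since the
other tuples contribute zero in total. Apply Theorem~\ref{th:real} with no dangling
edge on the left and $kd$ dangling edges on the right.

We define a tableau $E$ as follows. Each vertex of the network gives a block. Each
non-dangling edge gives an element of $S$, with two of its $k$ positions in the
blocks of its endpoints and the others in singleton blocks. There are $d$ further
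elements of $S$, whose $kd$ positions are the dangling edges.

A non-dangling edge now contributes an entry of $M(p)$. As in the last two
paragraphs of the proof of Lemma~\ref{le:eval}, we get
\begin{equation}\label{eq:forms}
 f_E(p)=\pm\gamma\prod_{v\text{ left}}\Delta_{\deg v}(p)\cdot F(p)
\end{equation}
whenever $M(p)$ is diagonal. If $F$ is a HWV, then both sides are invariant under
lower unitriangular matrices. So they agree on a dense set, which proves part~(1).

For part~(2), the hypothesis on the Hessian implies that no $\Delta_j$ vanishes
identically on $Gh$. Hence there is $p_0\in Gh$ for which $M(p_0)$ is diagonal and
invertible. As in the previous proof, a substitution with small integer entries and
the passage to a weight component give an explicit weight vector $F$ that vanishes
on $Z$ and not at $p_0$. Take the tableau $E$ for $F$, and add for each $j\in[n]$ the
tableau of two vertices joined by $j$ parallel edges. By~\eqref{eq:forms}, the
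resulting polynomial is nonzero at $p_0$. It vanishes on $Z$ by the same case
distinction as before. \qed

\subsection{Proofs of Theorem~\ref{th:compl} and Corollary~\ref{cor:flip}}\label{se:hard}

\paragraph{Upper bounds.}
For integer $w$, formula~\eqref{eq:fH} is an exponential sum of integers that are
computable in polynomial time. So the evaluation is in $\cls{GapP}$.

Formula~\eqref{eq:fH} also writes $f_\Hy$ as $\sum_\tau\epsilon_\tau\mu_\tau$, where
the coefficient $\epsilon_\tau\in\{-1,0,1\}$ and the monomial $\mu_\tau$ are
computable from $\tau$ in polynomial time. The sum of the squares of the
coefficients of $f_\Hy$ equals
\[
 \sum_{\tau,\tau'\colon\ \mu_\tau=\mu_{\tau'}}\epsilon_\tau\epsilon_{\tau'} .
\]
This is a $\cls{GapP}$ function of $\Hy$, and it is zero exactly if $f_\Hy=0$. For
vanishing on $\sigma_r$, substitute $w=\sum_{\rho\le r}a_\rho\otimes b_\rho\otimes
c_\rho$, expand, and apply the same argument to the resulting polynomial in the
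entries of the vectors $a_\rho,b_\rho,c_\rho$.

\paragraph{Hardness.}
Let $g$ be a $\cls{GapP}$ function and let $\xi$ be an input. In polynomial time we
can write down a circuit that presents the number $g(\xi)$ as an explicit function
without arguments. Apply Theorem~\ref{th:real} with $n=3$ and $p=q=0$.
By~\eqref{eq:closed} we obtain a design $\Hy_\xi$ of height at most $3$ with
\begin{equation}\label{eq:hard}
 f_{\Hy_\xi}=\gamma_\xi\,g(\xi)\,\Delta_1^{a_1}\Delta_2^{a_2}\Delta_3^{a_3},
\end{equation}
where the integer $\gamma_\xi\ne0$ is computable in polynomial time. At the tensor
$w=\sum_{i=1}^3e_i\otimes e_i\otimes e_1$, which has rank $3$, all three minors are
equal to $1$. So for $r\ge3$ the three conditions
\[
 g(\xi)=0,\qquad f_{\Hy_\xi}=0,\qquad f_{\Hy_\xi}\text{ vanishes on }\sigma_r
\]
are equivalent. Moreover $g(\xi)=f_{\Hy_\xi}(w)/\gamma_\xi$. This proves
Theorem~\ref{th:compl}.

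\paragraph{Recognizing obstructions.}
By Corollary~\ref{cor:complete} we can fix an obstruction design $\Hy_*$ against
$\MaMu_m\in\sigma_r$. The polynomial of the disjoint union of $\Hy_*$ and $\Hy_\xi$ is
$\pm f_{\Hy_*}f_{\Hy_\xi}$, so it always vanishes on $\sigma_r$. The orbit of
$\MaMu_m$ is irreducible, and none of $f_{\Hy_*},\Delta_1,\Delta_2,\Delta_3$ vanishes
identically on it. By~\eqref{eq:hard}, the union is therefore an obstruction if and
only if $g(\xi)\ne0$. This proves Corollary~\ref{cor:flip}. \qed

\end{document}
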